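\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[a4paper,margin=33mm]{geometry}
\usepackage[colorlinks,citecolor=blue]{hyperref}

\numberwithin{equation}{section}
\newcommand{\R}{\mathbb{R}}
\newcommand{\eps}{\varepsilon}
\newcommand{\Leb}{\mathcal{L}}
\newcommand{\Haus}{\mathcal{H}}
\newcommand{\Mbf}{\mathbf{M}}
\newcommand{\curr}[1]{[\![ #1 ]\!]}
\newcommand{\res}{\mathbin{\llcorner}}
\newcommand{\id}{\mathrm{id}}
\DeclareMathOperator{\Lip}{Lip}
\DeclareMathOperator{\set}{set}
\DeclareMathOperator{\diam}{diam}
\DeclareMathOperator{\dist}{dist}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}

\title[Lipschitz-mass rigidity by integration by parts]{Rigidity of mass-preserving $1$-Lipschitz maps\\ by one integration by parts}
\author{Claude}
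\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of a theorem of Del Nin--Perales: a mass-preserving $1$-Lipschitz map from an integral current space onto a Euclidean ball, which sends boundary injectively to boundary, is an isometry. By integrality every function on the space factors through the map, and one integration by parts shows that the factor of a $1$-Lipschitz function is $1$-Lipschitz. The argument involves no slices, curves, tangent spaces or maximal functions. It applies to any convex body and does not use injectivity on the boundary.
\end{abstract}

\maketitle

\section{Introduction}

The integral currents of Ambrosio--Kirchheim \cite{AK} give a meaning to orientation, boundary and volume in a complete metric space. On them Sormani--Wenger \cite{SW} built the class of integral current spaces, which contains the intrinsic flat limits of compact oriented Riemannian manifolds. To identify such a limit one often has little more than a $1$-Lipschitz map to a model space and the equality of the two volumes. This happens in the work of Huang--Lee--Sormani \cite{HLSa,HLSb} on the stability of the positive mass theorem, and Del Nin--Perales proved the following result in order to complete that argument.

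\begin{theorem}[Rigidity {\cite[Theorem 1.1]{DNP}}]\label{thm-rigidity}
Let $B_1\subset\R^n$ be the open unit ball. Suppose that an $n$-dimensional integral current space $(X,d,T)$ and a $1$-Lipschitz map $\psi:X\to\R^n$ satisfy
\begin{enumerate}
\item $\psi_\sharp T=\curr{B_1}$;
\item $\Mbf(T)=\Mbf(\psi_\sharp T)$;
\item $\psi$ maps $\set(\partial T)$ injectively into $\partial B_1$.
\end{enumerate}
Then $\psi$ is an isometry of $X$ onto $\set(\curr{B_1})=\overline{B_1}$. Thus $(X,d,T)$ is the Euclidean unit ball as an integral current space.
\end{theorem}

We know of three proofs. Del Nin--Perales slice $T$ into $1$-currents and show that almost every slice is a geodesic, using the decomposition theorem of Bonicatto--Del Nin--Pasqualetto \cite{BDP}. They then obtain essential injectivity of $\psi$ from the metric coarea formula and the area factor, and conclude with a density point argument. Basso--Creutz--Soultanis \cite{BCS} independently proved a version for convex bodies, with a bound on $\Mbf(\partial T)$ in place of (3), also by slicing and \cite{BDP}. Z\"ust \cite{Zust} proved a more general theorem, for Lipschitz manifold targets and several notions of volume. He first shows that the map is locally bi-Lipschitz, by means of $0$-dimensional slices and a maximal function estimate for $BV$ functions. An area formula for Finsler volumes and a rigidity lemma for norms then make the map an infinitesimal isometry, and distances are recovered along curves that essentially avoid a null set. Among recent related results, the filling rigidity theorem of Jiang \cite{Jiang} uses \cite{BDP} and \cite{BCS} as inputs, and Li--Pasqualetto--Qian \cite[Theorem 1.1]{LPQ} treat maps between rectifiable spaces that are assumed to be open and locally bi-Lipschitz.

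The purpose of this note is to give a proof that needs only the product and chain rules for currents and elementary measure theory. It gives the following form of the theorem at no extra cost.

\begin{theorem}[Convex targets]\label{thm-convex}
Let $\Omega\subset\R^n$ be nonempty, bounded, open and convex. Suppose that an $n$-dimensional integral current space $(X,d,T)$ and a $1$-Lipschitz map $\psi:X\to\R^n$ satisfy
\begin{enumerate}
\item[(a)] $\psi_\sharp T=\curr{\Omega}$;
\item[(b)] $\Mbf(T)=\Mbf(\psi_\sharp T)$;
\item[(c)] $\|\partial T\|(\psi^{-1}(\Omega))=0$.
\end{enumerate}
Then $\psi$ is an isometry of $X$ onto $\overline\Omega$.
\end{theorem}

This statement also follows from \cite[Theorem 1.2]{Zust}, so our contribution is the proof. We show that every bounded $1$-Lipschitz function $f$ on $X$ equals $u\circ\psi$ for a $1$-Lipschitz function $u$, and we take for $f$ a truncated distance function.

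The closest earlier argument is \cite[Proposition 3.1]{Zust}. Our $u$ is the density of $\psi_\sharp(T\res f)$, whose derivative Z\"ust also estimates by the product rule. That device comes from the $BV$ estimate for slices in \cite[Section 7]{AK} and \cite[Section 7]{Lang}, which goes back to Jerrard--Soner \cite{JS}. We depart from it in two ways. First, we estimate one directional derivative of $u$ at a time and keep the constant $1$. This gives the global sharp inequality at once, so the bi-Lipschitz stage and all the steps after it disappear. Second, we read the identity $f=u\circ\psi$ directly from the definition of an integer rectifiable current. This takes the place of the essential injectivity of $\psi$ (cf.\ \cite[Section 3.3]{DNP}) and requires no counting of preimages. That $\psi$ preserves measure is used in all three earlier proofs. Rotating an orthonormal frame appears, for norms, in \cite[Lemma 2.6]{Zust}, and passing from an almost everywhere gradient bound on the target to a distance bound is also a step in \cite{LPQ}.

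Section \ref{sec:prelim} lists the facts about currents that we use, and Section \ref{sec:rigidity} contains the whole proof. Section \ref{sec:examples} discusses the role of the hypotheses. In Section \ref{sec:application} we recover the theorem of Basso--Creutz--Soultanis.

\section{Currents and integral current spaces}\label{sec:prelim}

Throughout, $n\ge1$. We write $\Leb^n$ or $|\cdot|$ for Lebesgue measure, $\chi_A$ for the indicator function of a set $A$, and $B(x,r)$ for an open ball.

\subsection{Mass, boundary and pushforward}
Let $Z$ be a complete metric space. An $n$-current $T$ in $Z$, in the sense of \cite{AK}, acts multilinearly on tuples $(f,\pi)=(f,\pi_1,\dots,\pi_n)$ of real functions, with $f$ bounded and Borel and each $\pi_i$ Lipschitz. Its mass measure $\|T\|$ is the least finite Borel measure such that
\begin{equation}\label{eq:mass}
|T(f,\pi)|\le\prod_i\Lip(\pi_i)\int_Z|f|\,d\|T\|,
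\end{equation}
and $\Mbf(T)=\|T\|(Z)$. Boundary, restriction and pushforward are defined, for bounded Lipschitz $f$, by
\begin{gather*}
\partial T(f,\pi_2,\dots,\pi_n)=T(1,f,\pi_2,\dots,\pi_n),\\
(T\res A)(f,\pi)=T(\chi_Af,\pi),\qquad \psi_\sharp T(f,\pi)=T(f\circ\psi,\pi\circ\psi).
\end{gather*}
A function $\theta\in L^1(\R^n)$ defines the current $\curr\theta(f,\pi)=\int\theta f\det\nabla\pi\,dy$, whose mass measure is $|\theta|\Leb^n$ \cite[Example 3.2]{AK}. We put $\curr\Omega=\curr{\chi_\Omega}$.

\subsection{Product and chain rules}
Every $n$-current obeys the following two rules \cite[Theorem 3.5]{AK}. If $f$ and $g$ are bounded and Lipschitz, then
\begin{equation}\label{eq:product}
\partial T(fg,\pi_2,\dots,\pi_n)=T(f,g,\pi_2,\dots,\pi_n)+T(g,f,\pi_2,\dots,\pi_n).
\end{equation}
If $\Phi\in C^1(\R^n;\R^n)$ has bounded gradient, then
\begin{equation}\label{eq:chain}
T(f,\Phi\circ\pi)=T\big(f\cdot(\det\nabla\Phi)\circ\pi,\ \pi\big).
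\end{equation}

\subsection{Integral current spaces}
A current $T$ is integral if it is integer rectifiable and $\partial T$ is also a current, so that \eqref{eq:mass} holds for $\partial T$. The definition of integer rectifiability \cite[Definition 4.2]{AK} requires that, for every open $A\subset Z$ and every Lipschitz $\psi:Z\to\R^n$,
\begin{equation}\label{eq:integer}
\psi_\sharp(T\res A)=\curr\theta\qquad\text{for some }\theta\in L^1(\R^n;\mathbb Z).
\end{equation}
(If one defines these currents by bi-Lipschitz charts instead, \eqref{eq:integer} is the Euclidean area formula applied in each chart.) For a $k$-current $S$ let
\[
\set(S)=\Big\{x\in Z:\ \liminf_{r\to0}r^{-k}\|S\|(B(x,r))>0\Big\}.
\]
If $T$ is integral, then $\|\partial T\|$ is concentrated on $\set(\partial T)$ \cite[Theorems 4.6 and 8.6]{AK}. We need this only to see that hypothesis (3) implies hypothesis (c).

An integral current space $(X,d,T)$ is a metric space together with an integral current $T$ in its completion $Z$ such that $\set(T)=X$. As usual, a Lipschitz map on $X$ is identified with its continuous extension to $Z$. Since $\set(T)$ is dense in $Z$,
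\begin{equation}\label{eq:support}
\text{every open $\|T\|$-null subset of $Z$ is empty.}
\end{equation}

\section{Rigidity of mass-preserving maps}\label{sec:rigidity}

The smooth case explains the computation to come. Let $\psi$ be a $1$-Lipschitz diffeomorphism from a Riemannian manifold onto $\Omega$ such that $d\psi_1\wedge\dots\wedge d\psi_n$ is the volume form, and let $f=u\circ\psi$ be smooth and $1$-Lipschitz. Then
\[
df\wedge d\psi_2\wedge\dots\wedge d\psi_n=(\partial_1u)\circ\psi\ \,d\psi_1\wedge\dots\wedge d\psi_n .
\]
The left side has norm at most $1$, so $|\partial_1u|\le1$, and the same holds in every direction. Lemma \ref{lemma:lipschitz} is the weak form of this remark.

In the three lemmas below we assume the hypotheses of Theorem \ref{thm-convex}. We denote by $Z$ the completion of $X$ and set $\mu=\|T\|$.

\subsection{Preservation of measure}

\begin{lemma}\label{lemma:measure}
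For every bounded Borel function $f$ on $Z$,
\begin{equation}\label{eq:volumeform}
T(f,\psi)=\int_Zf\,d\mu .
\end{equation}
Moreover $\psi_\sharp\mu=\Leb^n\res\Omega$ and $\psi(Z)\subset\overline\Omega$.
\end{lemma}

\begin{proof}
By \eqref{eq:mass}, the linear functional $\ell(f)=\int f\,d\mu-T(f,\psi)$ is nonnegative on nonnegative functions. By (a) and (b), $\ell(1)=\Mbf(T)-|\Omega|=0$. Applying $\ell$ to $\sup|f|\pm f$ gives $\ell(f)=0$, which is \eqref{eq:volumeform}. Hence, for bounded Lipschitz $h:\R^n\to\R$,
\[
\int_Zh\circ\psi\,d\mu=\psi_\sharp T(h,\id)=\int_\Omega h\,dy ,
\]
so $\psi_\sharp\mu=\Leb^n\res\Omega$. In particular the open set $\psi^{-1}(\R^n\setminus\overline\Omega)$ is $\mu$-null, and it is empty by \eqref{eq:support}.
\end{proof}

\subsection{Factorization of integrable functions}

\begin{lemma}\label{lemma:factor}
For every $f\in L^1(\mu)$ there is $u\in L^1(\Omega)$ with $f=u\circ\psi$ $\mu$-a.e.
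\end{lemma}

\begin{proof}
By Lemma \ref{lemma:measure}, $u\mapsto u\circ\psi$ is a linear isometry of $L^1(\Omega)$ into $L^1(\mu)$, so its range is closed. Indicators of open sets span a dense subspace of $L^1(\mu)$, so it suffices to treat $f=\chi_A$ with $A$ open.

Take $\theta$ as in \eqref{eq:integer}. Evaluating that identity on $(h,\id)$ and using \eqref{eq:volumeform}, we get $\int_Ah\circ\psi\,d\mu=\int h\theta\,dy$ for all bounded Lipschitz $h$. Thus
\[
0\le\theta\Leb^n=\psi_\sharp(\mu\res A)\le\psi_\sharp\mu=\Leb^n\res\Omega .
\]
As $\theta$ is integer valued, $\theta=\chi_E$ a.e.\ for a Borel set $E\subset\Omega$. The two equalities above now say that $A$, $A\cap\psi^{-1}(E)$ and $\psi^{-1}(E)$ all have $\mu$-measure $|E|$. Therefore $\chi_A=\chi_E\circ\psi$ $\mu$-a.e.
\end{proof}

\subsection{Factorization of Lipschitz functions}

\begin{lemma}\label{lemma:lipschitz}
For every bounded $1$-Lipschitz $f:Z\to\R$ there is a $1$-Lipschitz $u:\overline\Omega\to\R$ with $f=u\circ\psi$ everywhere on $Z$.
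\end{lemma}

\begin{proof}
Let $u\in L^1(\Omega)$ be given by Lemma \ref{lemma:factor}. Fix $\varphi\in C_c^\infty(\Omega)$ and a unit vector $v$, and complete $v$ to an orthonormal basis $v,w_2,\dots,w_n$. The map $\Phi(y)=(\varphi(y),w_2\cdot y,\dots,w_n\cdot y)$ has $\det\nabla\Phi=\pm\partial_v\varphi$, with a constant sign. Write $\Phi\circ\psi=(g,\pi_2,\dots,\pi_n)$. Each $\pi_i=w_i\cdot\psi$ is $1$-Lipschitz. By (c), $g=\varphi\circ\psi$ vanishes $\|\partial T\|$-a.e., so the left side of \eqref{eq:product} is zero. Hence
\begin{align*}
\Big|\int_\Omega u\,\partial_v\varphi\,dy\Big|
&=\big|T\big(f\cdot(\partial_v\varphi)\circ\psi,\ \psi\big)\big| &&\text{by Lemma \ref{lemma:measure}}\\
&=|T(f,g,\pi_2,\dots,\pi_n)| &&\text{by \eqref{eq:chain}}\\
&=|T(g,f,\pi_2,\dots,\pi_n)| &&\text{by \eqref{eq:product}}\\
&\le\int_Z|g|\,d\mu=\int_\Omega|\varphi|\,dy &&\text{by \eqref{eq:mass} and Lemma \ref{lemma:measure}.}
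\end{align*}

Take $\varphi=\rho_\eps(y-\cdot)$, where $\rho_\eps$ is a standard mollifier. Since $v$ is arbitrary, we obtain $|\nabla(u*\rho_\eps)|\le1$ on the convex set $\{y:\dist(y,\R^n\setminus\Omega)>\eps\}$, so $u*\rho_\eps$ is $1$-Lipschitz there. Letting $\eps\to0$, we see that $u$ agrees a.e.\ with a $1$-Lipschitz function on $\overline\Omega$, which we again call $u$. Because $\psi_\sharp\mu=\Leb^n\res\Omega$, the set $\{f\ne u\circ\psi\}$ is still $\mu$-null. It is now open, hence empty by \eqref{eq:support}.
\end{proof}

\subsection{Proof of the rigidity theorems}

\begin{proof}[Proof of Theorem \ref{thm-convex}]
Given $x,x'\in Z$, apply Lemma \ref{lemma:lipschitz} to the function $f=\min\{d(x,\cdot),d(x,x')\}$. Then
\[
d(x,x')=f(x')-f(x)=u(\psi(x'))-u(\psi(x))\le|\psi(x')-\psi(x)|\le d(x,x').
\]
So $\psi$ preserves distances on $Z$. Its image is complete, hence closed, and has full measure in $\Omega$ by Lemma \ref{lemma:measure}. Thus $\psi(Z)=\overline\Omega$.

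It remains to check that $X=Z$. Let $x\in Z$, $D>\diam\Omega$ and $0<r<D$. The homothety with center $\psi(x)$ and ratio $r/D$ maps $\Omega$ into $\Omega\cap B(\psi(x),r)$. Therefore
\[
\mu(B(x,r))=|\Omega\cap B(\psi(x),r)|\ge(r/D)^n|\Omega|,
\]
and $x\in\set(T)=X$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm-rigidity}]
The measure $\|\partial T\|$ is concentrated on $\set(\partial T)$, which by (3) does not meet $\psi^{-1}(B_1)$. So Theorem \ref{thm-convex} applies with $\Omega=B_1$. By (1), the isometry $\psi$ carries $T$ to $\curr{B_1}$.
\end{proof}

\section{Examples and remarks}\label{sec:examples}

Integrality enters the proof of Theorem \ref{thm-convex} only in Lemma \ref{lemma:factor}, and hypothesis (c) only in the integration by parts. Neither can be dropped.

\begin{example}
Glue two copies of $\overline{B_1}$ along their boundaries and give the resulting space its length metric. Let $\iota_\pm$ be the two inclusions, and let $\psi$ be the map that folds the space onto $\overline{B_1}$. The normal rectifiable current
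\[
T=\tfrac12(\iota_+)_\sharp\curr{B_1}+\tfrac12(\iota_-)_\sharp\curr{B_1}
\]
satisfies (1), (2) and (3), but $\psi$ is two-to-one over $B_1$. Here \eqref{eq:integer} fails: for $A=\iota_+(B_1)$ one finds $\theta=\frac12\chi_{B_1}$.
\end{example}

\begin{remark}
In \cite[Example 4.1]{DNP} two separated half-discs are translated so as to form a disc. Hypotheses (a) and (b) hold, and so do Lemmas \ref{lemma:measure} and \ref{lemma:factor}. But the boundary term in \eqref{eq:product} no longer vanishes, and the factor $u$ of a Lipschitz function can jump across the common diameter.
\end{remark}

\section{Application: rigidity under a bound on the boundary mass}\label{sec:application}

Hypothesis (c) also follows from the boundary condition of Basso--Creutz--Soultanis, so the same proof covers their theorem.

\begin{theorem}[{\cite[Theorem 1.2]{BCS}}]
Let $\Omega\subset\R^n$ be nonempty, bounded, open and convex. Let $(X,d,T)$ be an $n$-dimensional integral current space and $\psi:X\to\R^n$ a $1$-Lipschitz map with
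\[
\psi_\sharp\partial T=\partial\curr\Omega,\qquad \Mbf(T)\le|\Omega|,\qquad \Mbf(\partial T)\le\Haus^{n-1}(\partial\Omega).
\]
Then $\psi$ is an isometry of $X$ onto $\overline\Omega$.
\end{theorem}

\begin{proof}
By \eqref{eq:integer}, $\psi_\sharp T=\curr\theta$ with $\theta\in L^1(\R^n)$. Since $\partial\curr{\theta-\chi_\Omega}=0$, the integrable function $\theta-\chi_\Omega$ has zero distributional gradient on $\R^n$, so it vanishes. This is (a).

By the definition of mass, $\|\psi_\sharp S\|\le\psi_\sharp\|S\|$ for every current $S$. For $S=T$ we get $|\Omega|\le\Mbf(T)$, and hence (b). For $S=\partial T$ we get
\[
\Haus^{n-1}\res\partial\Omega=\|\partial\curr\Omega\|\le\psi_\sharp\|\partial T\|.
\]
The measure on the right has total mass at most $\Haus^{n-1}(\partial\Omega)$, so equality holds, which gives (c). Now apply Theorem \ref{thm-convex}.
\end{proof}

\end{document}
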